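\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Div}{div}
\def\R{\mathbb R}
\def\pa{\partial}
\def\vp{\varphi}
\def\eps{\varepsilon}
\def\one{\mathbf 1}

\begin{document}

\title[Uniqueness across interfaces]
{Uniqueness for degenerate parabolic equations with discontinuous flux and diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the $L^1$-contraction principle for degenerate
convection--diffusion equations in a body composed of several media, in any
space dimension. The interfaces may be curved and may meet, and the states on
their two sides are linked by an arbitrary monotone graph. No bound or strong
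trace is assumed for the normal flux. In particular, the scalar model of
two-phase flow with discontinuous capillary pressure is well posed in every
dimension. If the capillary pressure ranges of adjacent rocks overlap,
uniqueness holds among all weak solutions.
\end{abstract}

\maketitle

The subject of this paper is the transmission problem
\begin{equation}\label{problem}
\begin{cases}
\vartheta_i(x)\pa_t\alpha_i(v)+\Div F_i=0,\quad
F_i=f_i(x,v)-K_i(x)\nabla\vp_i(v) & \text{in }\Omega_i,\\
v\text{ is continuous},\quad F_i\cdot\nu_i+F_j\cdot\nu_j=0
 & \text{across }\pa\Omega_i\cap\pa\Omega_j,\\
F_i\cdot\nu_i=0 & \text{on }\pa\Omega_i\cap\pa\Omega,\\
\alpha_i(v)|_{t=0}=\alpha_i(v_0) & \text{in }\Omega_i,
\end{cases}
\end{equation}
where $0<t<T$, the unknown $v$ and the measurable datum $v_0$ take values in
$[0,1]$, and $\nu_i$ is the inner unit normal of $\Omega_i$. We assume the
following.

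(A.1) $\Omega\subset\R^d$ is a bounded Lipschitz domain, and
$\overline\Omega=\bigcup\overline\Omega_i$ for finitely many disjoint Lipschitz
domains $\Omega_i$. There is a compact set $S$ with
$|\{{\rm dist}(\cdot,S)<r\}|\le Cr^2$ outside which $\bigcup\pa\Omega_i$ is
locally a smooth hypersurface separating two media, or one medium from the
exterior. This allows edges and triple junctions.

(A.2) $\alpha_i$ and $\vp_i$ are continuous and nondecreasing. The function
$\vartheta_i>0$ and the symmetric positive definite matrix $K_i$ are smooth on
$\overline\Omega_i$.

(A.3) $f_i$ and $\nabla_xf_i$ are continuous on
$\overline\Omega_i\times[0,1]$, and $f_i$ is Lipschitz in $v$. Moreover,
$f_i(x,\cdot)$ is constant on every interval on which $\vp_i$ is constant.

Problem \eqref{problem} contains the saturation equation of two-phase flow
through rocks of different types \cite{BDD,CGP,EEM}, the Richards equation in
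layered soils, and the Stefan problem in a composite body \cite{Rou}.

For a single medium, uniqueness goes back to Otto \cite{Otto} and Carrillo
\cite{Car}. Their arguments test the equation with an approximation of the sign
of $\vp(v)-\vp(\tilde v)$. With several media this test function jumps across
the interface, where the normal flux is only a distribution.

We recall the results closest to ours. Canc\`es \cite{Can08} proved uniqueness
for the two-phase model under matching conditions which require the equations
in adjacent rocks to degenerate in similar ways. Canc\`es, Gallou\"et and
Porretta \cite{CGP} introduced the graph transmission condition, which permits
arbitrary capillary pressure curves. They constructed weak solutions in every
dimension, but obtained uniqueness only for $d=1$ and for solutions with
bounded flux. Convection was added, again for $d=1$, in \cite{Can09}. The
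uniqueness theorems of Karlsen, Risebro and Towers \cite{KRT} and of Diehl
\cite{Die} for degenerate parabolic equations with discontinuous flux are also
one-dimensional, and they rest on traces of the flux. To our knowledge,
uniqueness for the model of \cite{CGP} has remained open for $d\ge2$.

Our starting point is the approach of Mitrovi\'c \cite{Mit} to hyperbolic
conservation laws with discontinuous flux (see \cite{AM,Mit26} for
multidimensional developments). Building on an idea of Panov, he writes the
conserved quantity as $\alpha(v)$ on one side of the interface and as
$\beta(v)$ on the other, and imposes Kruzhkov's inequalities on the common
unknown $v$. Intervals on which a flux is constant are isolated by the
truncations $s_{l,k}(v)=\max\{l,\min\{k,v\}\}$, and the comparison is made
between measure valued solutions. We use all three devices. The form of the
interface term below follows \cite{AM}.

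\begin{definition}\label{def}
A measurable function $v:(0,T)\times\Omega\to[0,1]$ is a \emph{weak solution}
to \eqref{problem} if

(D.1) $\vp_i(v)\in L^2(0,T;H^1(\Omega_i))$, and for all
$\xi\in C_c^\infty([0,T)\times\overline\Omega)$
\[
\sum_i\int_0^T\!\!\int_{\Omega_i}\big(\vartheta_i\alpha_i(v)\pa_t\xi
+F_i\cdot\nabla\xi\big)
+\sum_i\int_{\Omega_i}\vartheta_i\alpha_i(v_0)\xi(0,\cdot)=0;
\]

(D.2) at almost every point of $(0,T)\times\bigcup\pa\Omega_i$ there is
$p\in[0,1]$ such that the trace of $\vp_i(v)$ equals $\vp_i(p)$ for each
adjacent medium. We take the least such $p$.

It is an \emph{entropy solution} if, in addition,

(D.3) for all $k\in[0,1]$ and
$0\le\xi\in C_c^\infty((0,T)\times\overline\Omega)$
\[
\sum_i\Big(L^i_k(\xi)+\int_0^T\!\!\int_{\pa\Omega_i}
\one_{p>k}\,f_i(x,k)\cdot\nu_i\,\xi\Big)\le0,
\]
where
\begin{multline*}
L^i_k(\xi)=-\int_0^T\!\!\int_{\Omega_i}\Big\{
\vartheta_i(\alpha_i(v)-\alpha_i(k))^+\pa_t\xi
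-\one_{v>k}(\Div_xf_i)(x,k)\,\xi\\
+\big[\one_{v>k}(f_i(x,v)-f_i(x,k))
-K_i\nabla(\vp_i(v)-\vp_i(k))^+\big]\cdot\nabla\xi\Big\}.
\end{multline*}
\end{definition}

Condition (D.3) will turn out to be automatic under the following hypothesis.

\medskip
{\bf Overlap condition:} If $\Omega_i$ and $\Omega_j$ share an interface, there
is no open interval on which the measures $d\vp_i$ and $d\vp_j$ are both nonzero
and mutually singular.

\begin{theorem}\label{main}
Assume (A.1)--(A.3).

(i) Entropy solutions $v,\tilde v$ with data $v_0,\tilde v_0$ satisfy, for
almost every $t$,
\begin{equation}\label{contraction}
\sum_i\int_{\Omega_i}\vartheta_i
\big(\alpha_i(v(t))-\alpha_i(\tilde v(t))\big)^+dx
\le\sum_i\int_{\Omega_i}\vartheta_i
\big(\alpha_i(v_0)-\alpha_i(\tilde v_0)\big)^+dx.
\end{equation}
In particular, the functions $\alpha_i(v)$ are determined by the data.

(ii) Under the overlap condition, every weak solution is an entropy solution.

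(iii) Suppose that the constants $0$ and $1$ are weak solutions, and that
$\vp_i$ is constant on every interval on which $\alpha_i$ is constant. Then an
entropy solution exists for every $v_0$.
\end{theorem}

The application to two-phase flow is Corollary \ref{twophase}. Two questions
are not settled here. Assumption (A.3) excludes convection inside a purely
hyperbolic range of $v$. Also, when the overlap condition fails, we do not know
whether a weak solution can violate (D.3).

The proof of (i) doubles the variables tangential to the interface at a scale
$h$. In a layer much thinner than $h^{3/2}$, the distribution of values of $v$
over a tangential window behaves like a stationary one-dimensional measure
valued solution. We rearrange it increasingly, in the spirit of Talenti
\cite{Tal}. Both traces are monotone functions of the same $p$, so one rank
parameter serves for both sides, and the two normal fluxes cancel. On the other
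hand, an estimate of Kuznetsov type \cite{Kuz,CK} controls the error caused by
the variable coefficients down to any depth much larger than $h^2$. The
argument closes because these two ranges overlap.

In Section 1 we study a single solution near an interface and prove (ii). In
Section 2 we drop the overlap condition and prove (i) and (iii).

\section{Admissibility conditions at the interface}

Outside $[0,1]$ we extend $\alpha_i$ and $f_i$ as constants in $v$, and $\vp_i$
linearly with slope $1/2$. For $k\notin[0,1]$, condition (D.3) is then trivial
or follows from (D.1). By (A.3) we can write $f_i(x,v)=g_i(x,\vp_i(v))$, where
$g_i$ and $\nabla_xg_i$ are bounded and uniformly continuous, and
\[
|g_i(x,a)-g_i(x,b)|\le|\Lambda(a)-\Lambda(b)|
\]
with a bounded, continuous, nondecreasing $\Lambda$. Indeed, for one medium we
may take for $\Lambda(\vp_i(v))$ a multiple of the measure of the part of
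$[0,v]\cap[0,1]$ outside the intervals of constancy of $\vp_i$. Let $\omega$ be
a concave modulus of continuity of $\Lambda$ with $\omega(r)\ge r$.

When working in one medium we omit the index and write
\[
U=\vp(v),\qquad F=g(x,U)-K\nabla U,\qquad
q(x,a,c)=\one_{a>c}\big(g(x,a)-g(x,c)\big).
\]
Test functions are nonnegative, and by density they may be Lipschitz.

We begin with a version of the chain rule of \cite{AL,Car} which allows
measures on the right-hand side.

\begin{lemma}\label{chain}
Let $O$ be a bounded Lipschitz domain, and let $\mathfrak m$ be the sum of the
Lebesgue measure on $(0,T)\times O$ and the surface measure on
$(0,T)\times\pa O$. Let $u,E\in L^\infty$, $F\in L^2$ and
$\Theta\in L^2(0,T;H^1(O))$ satisfy $0\le\Theta\le1$ and
\begin{equation}\label{convex}
E(t,x)-E(t',x)\le\Theta(t,x)\big(u(t,x)-u(t',x)\big).
\end{equation}
Suppose that, with a bounded function $R$ and a Radon measure $\mu\ge0$,
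\[
-\iint(u\,\pa_t\xi+F\cdot\nabla\xi)\le\int R\xi\,d\mathfrak m+\int\xi\,d\mu
\]
for all test functions supported in a given relatively open subset of
$(0,T)\times\overline O$. Then, for the same $\xi$,
\[
-\iint\big(E\,\pa_t\xi+F\cdot\nabla(\Theta\xi)\big)
\le\int R\,\Theta\xi\,d\mathfrak m+\int\xi\,d\mu.
\]
If $F=0$ and the supports avoid $\pa O$, it suffices that $\Theta$ be
measurable.
\end{lemma}

\begin{proof}
Put $\xi_\tau(t)=\tau^{-1}\int_t^{t+\tau}\Theta\xi$. For smooth $\Theta$ this
is a test function, and $\xi_\tau\le\tau^{-1}\int_t^{t+\tau}\xi$. After this
bound is used in the $\mu$-term, the resulting inequality extends to general
$\Theta$ by density. By \eqref{convex},
\[
-\iint u\,\pa_t\xi_\tau=\iint\Theta\xi\,\frac{u(t)-u(t-\tau)}\tau
\ge\iint\xi\,\frac{E(t)-E(t-\tau)}\tau .
\]
Now let $\tau\to0$.
\end{proof}

The proof also covers initial data: extend $u$ and $E$ to $t<0$ by their
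initial values, and $F$, $R$, $\Theta$ by zero.

Let $\beta$ be Lipschitz and nondecreasing, with $\beta=0$ on $(-\infty,c]$ and
$\beta=1$ on $[c+\eta,\infty)$. Then \eqref{convex} holds for
$u=\vartheta\alpha(v)$, $\Theta=\beta(U)$ and
$E=\vartheta\int_0^v\beta(\vp)\,d\alpha$. Put
$G(x,a)=\int_{-\infty}^ag(x,r)\beta'(r)\,dr$. Integration by parts gives
\begin{equation}\label{identity}
-\iint\big(E\pa_t\xi+F\cdot\nabla(\Theta\xi)\big)
=L_\beta(\xi)+\iint\xi\,\beta'(U)K\nabla U\cdot\nabla U,
\end{equation}
where, with $G$ and $\Div_xG$ evaluated at $(x,U)$,
\[
L_\beta(\xi)=-\iint\big(E\pa_t\xi+(\Theta F-G)\cdot\nabla\xi-\xi\Div_xG\big)
+\int_0^T\!\!\int_{\pa O}G\cdot\nu\,\xi .
\]
As $\eta\to0$, dominated convergence yields
\begin{equation}\label{limit}
L_\beta(\xi)\to L_k(\xi)+\int_0^T\!\!\int_{\pa O}\one_{U>c}\,g(x,c)\cdot\nu\,\xi,
\qquad k=\max\vp^{-1}(c).
\end{equation}

\begin{lemma}\label{interior}
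A weak solution satisfies $L^i_k(\xi)\le0$ for every $k$ and every test
function supported in $(0,T)\times\Omega_i$. Moreover,
$\alpha_i(v(t))\to\alpha_i(v_0)$ in $L^1(\Omega_i)$ as $t\to0$ outside a null
set.
\end{lemma}

\begin{proof}
Let $c=\vp(k)$ and $\vp^{-1}(c)=[k_1,k_2]$. Lemma \ref{chain},
\eqref{identity} and \eqref{limit} show that $n=-L_{k_2}$ is a nonnegative
measure. Letting the level increase to $c$, we obtain the corresponding
inequality for $k_1$, with $\one_{v\ge k_1}$ in the source term. The two fluxes
coincide, so
\[
\pa_t\big(\vartheta\alpha(s_{k_1,k_2}(v))\big)
\le-\one_{k_1\le v\le k_2}\Div_xg(x,c)+n .
\]
Lemma \ref{chain} with $F=0$, $\Theta=\one_{v>k}$ and
$E=\vartheta\alpha(s_{k,k_2}(v))$ gives $L_k-L_{k_2}\le n$, that is, $L_k\le0$.

Including the initial data, we find that the essential upper limit of
$\int\vartheta(\alpha(v(t))-\alpha(k))^+\xi\,dx$ as $t\to0$ is at most
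$\int\vartheta(\alpha(v_0)-\alpha(k))^+\xi\,dx$ for
$0\le\xi\in C_c^\infty(\Omega_i)$. The symmetry $v\mapsto1-v$ gives the same
for negative parts. The last claim follows by approximating $v_0$ with
constants on the supports of a fine partition of unity.
\end{proof}

Next we choose coordinates near a point of $\bigcup\pa\Omega_i\setminus S$.
Label the adjacent media $i=1,2$. On $\pa\Omega$ only $i=1$ occurs, and all
terms with $i=2$ are omitted. Parametrize the hypersurface by $X(x')$, with
surface element $j(x')\,dx'$, and parametrize side $i$ by
\[
X_i(x',s)=X(x')+\big(s+b_i(x')s^2\big)\,j(x')\,(K_i\nu_i)(X(x')),\qquad s\ge0 .
\]
The equation keeps its form, with $K_i$ replaced by
$|\det DX_i|\,DX_i^{-1}K_iDX_i^{-T}$ and $g_i$ by $|\det DX_i|\,DX_i^{-1}g_i$.
We keep the old names. If $e$ is the unit vector in the $s$-direction, then
$K_ie=e$ at $s=0$. The term $b_is^2$ changes $\pa_s(K_ie\cdot e)|_{s=0}$ by
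$-2b_i$, and we choose $b_i$ so that this derivative vanishes. Thus, on each
side,
\begin{equation}\label{normal}
Ke=e+a,\qquad |a|+|\Div a|\le Cs,\qquad |a\cdot e|\le Cs^2 .
\end{equation}
A function of $(t,x',s)$, used on both sides, is continuous across the
interface and is therefore a legitimate test function.

We write $y=(t,x')$, $\nabla'=\nabla_{x'}$, $g^s=g\cdot e$ and $q^s=q\cdot e$.
If $d=1$, the variable $x'$ is absent. The trace theorem gives, locally in the
chart,
\begin{equation}\label{slice}
\int|U(t,x'+z,s)-U(t,x',s')|\,dy\le C\big(|z|+|s-s'|\big)^{1/2}.
\end{equation}

Define nondecreasing $1$-Lipschitz functions $\psi_i$ by
$\vp_i=\psi_i\circ(\vp_1+\vp_2)$, so that $\psi_1+\psi_2={\rm id}$. Put
\[
P(y)=\sum_iU_i(y,0),\qquad
\gamma(x',m)=\sum_ig_i^s\big(x',0,\psi_i(m)\big),\qquad \gamma=\gamma(x',P).
\]
Condition (D.2) says that $U_i(y,0)=\psi_i(P(y))$. Also, $p>k$ if and only if
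$P>\vp_1(k)+\vp_2(k)$.

For a smooth test function $w(y)$, a level $c$ and a slope $\sigma$, set
\[
N(\delta;c,\sigma;w)=-\frac1\delta\int
\big[(U(y,\delta)-c-\sigma\delta)^+-(U(y,0)-c)^+\big]w\,dy .
\]
With $M(y)=\int_0^\delta|\nabla U(y,s)|\,ds$, we also set
\begin{multline*}
\mathcal E(\delta,w)=\delta\|w\|_{W^{1,1}}
+\int(w+\delta|\nabla'w|)\,\omega(M)\,dy\\
+\int_0^\delta\sup_{c\in\R}\Big|\int K\nabla'(U-c)^+\cdot\nabla'w\,dy\Big|\,ds .
\end{multline*}
For fixed $w$ this tends to $0$ with $\delta$. Finally, let
$\chi_\delta(s)=(1-s/\delta)^+$.

\begin{lemma}\label{monotone}
For a weak solution, all $c,\sigma\in\R$ and small $0<\delta'<\delta$,
\[
N(\delta;c,\sigma;w)\le N(\delta';c,\sigma;w)
+C(1+|\sigma|\delta)\,\mathcal E(\delta,w).
\]
\end{lemma}

\begin{proof}
Let $V=U-\sigma s$, $\Theta=\beta(V)$ with $\beta$ as above,
$\zeta=\chi_\delta-\chi_{\delta'}$ and $\xi=w\zeta$. Note that
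$\zeta(0)=\zeta(\delta)=0$, $\int|\zeta'|\le2$ and $s|\zeta'|\le1$. Lemma
\ref{chain} with $E=\vartheta\int_0^v\beta(\vp-\sigma s)\,d\alpha$ gives
\begin{equation}\label{m1}
\iint K\nabla U\cdot\nabla(\Theta\xi)
\le C\delta\|w\|_{W^{1,1}}+\iint g(x,U)\cdot\nabla(\Theta\xi).
\end{equation}

We estimate the last term along lines. If $V$ is absolutely continuous on an
interval, and $A(\lambda,r)$ is continuous and vanishes when $\lambda$ is an
endpoint, then
\begin{equation}\label{star}
\Big|\int A(\lambda,V(\lambda))\,\pa_\lambda\beta(V(\lambda))\,d\lambda\Big|
\le\sup_r{\rm Var}\,A(\cdot,r).
\end{equation}
For smooth $A$ this follows by differentiating
$\int_{-\infty}^{V(\lambda)}A(\lambda,r)\beta'(r)\,dr$, and in general by
mollification. In the tangential directions we use \eqref{star} with
$A=\xi\,g^l(x,r+\sigma s)$, where $g^l$ is the corresponding component. These
directions contribute at most $C\delta\|w\|_{W^{1,1}}$.

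In the normal direction, fix $y$ and let $U_0=U(y,0)$. Since $|U-U_0|\le M$ on
$(0,\delta)$ and $\Theta\zeta$ vanishes at both ends, we may replace $g^s$ by
\[
\hat g(s,r)=g^s\big(x',s,s_{U_0-M,U_0+M}(r)\big)-g^s(x',0,U_0).
\]
The map $s\mapsto r+\sigma s$ is monotone. Hence the supremum and the variation
of $s\mapsto\hat g(s,r+\sigma s)$ on $(0,\delta)$ are at most
$C(\delta+\omega(M))$, uniformly in $r$ and $\sigma$. By \eqref{star}, the
right-hand side of \eqref{m1} is at most $C\mathcal E$.

On the left-hand side, $K\nabla V\cdot\nabla\Theta\ge0$, so
\[
K\nabla U\cdot\nabla(\Theta\xi)\ge
\Theta K\nabla U\cdot\nabla\xi+\sigma\xi(e+a)\cdot\nabla\Theta .
\]
By \eqref{normal}, $\iint|\Div(\xi a)|\le C\delta^2\|w\|_{W^{1,1}}$. We
integrate the last term by parts and let $\eta\to0$:
\[
\iint\one_{V>c}\,(K\nabla U-\sigma e)\cdot\nabla\xi
\le C(1+|\sigma|\delta)\mathcal E .
\]
The integrand equals
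\[
w\zeta'\pa_s(V-c)^++\zeta K\nabla'(V-c)^+\cdot\nabla'w
+\one_{V>c}\big(w\zeta'a\cdot\nabla U+\zeta\,\pa_sU\,a\cdot\nabla'w\big).
\]
The first term integrates to $N(\delta)-N(\delta')$. The integrals of the
others are bounded by $C\mathcal E$.
\end{proof}

It follows that
$d(c,\sigma;w)=\lim_{\delta\to0}N(\delta;c,\sigma;w)$ exists in
$(-\infty,+\infty]$, and
\begin{equation}\label{Nd}
N(\delta;c,\sigma;w)\le d(c,\sigma;w)+C(1+|\sigma|\delta)\,\mathcal E(\delta,w).
\end{equation}
Since $N$ is continuous in $c$ and the error does not depend on $c$, the limit
$d$ is lower semicontinuous in $c$. Since $U(\cdot,\delta)\to U(\cdot,0)$ in
measure,
\begin{equation}\label{generic}
d(c,\sigma;w)=d(c,0;w)+\sigma\int_{U(y,0)>c}w\,dy
\qquad\text{if }\ |\{U(\cdot,0)=c\}|=0 .
\end{equation}
Finally, by \eqref{normal}, for $c=\vp(k)$ and $w=\xi|_{s=0}$,
\begin{equation}\label{trace}
\lim_{\delta\to0}L_k(\xi\chi_\delta)
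=d(c,0;w)+\int q^s\big(x',0,U(y,0),c\big)\,w\,dy .
\end{equation}

The next lemma deals with the vertical and horizontal parts of the transmission
graph, where \eqref{generic} may fail.

\begin{lemma}\label{flat}
Let $v$ be a weak solution, let $\psi_1\equiv c_*$ on $[m_1,m_2]$, and let
$\sigma\in\R$. Consider the statement that
\begin{equation}\label{f1}
d_1(c_*,\sigma;w)+d_2(\psi_2(m),0;w)\le\int_{P>m}(\sigma-\gamma)\,w\,dy
\quad\text{for all }w .
\end{equation}
If it holds for $m=m_2$, and for $m=m_1$ with $\{P\ge m_1\}$ in place of
$\{P>m_1\}$, then it holds for all $m\in(m_1,m_2)$.
\end{lemma}

\begin{proof}
We work in medium 2 and write $d(c)=d_2(c,0;\cdot)$. Let $c_1<c<c_2$ be the
values of $\psi_2$ at $m_1,m,m_2$, and let $k_1<k<k_2$ be their largest
preimages under $\vp_2$. By hypothesis, $d_1(c_*,\sigma;\cdot)$, $d(c_1)$ and
$d(c_2)$ are finite, so they extend to linear functionals. The right-hand side
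minus the left-hand side of \eqref{f1} at $m_2$ is thus a measure $\mu_2\ge0$,
and
\[
d(c_1)-d(c_2)\le\one_{m_1\le P\le m_2}(\sigma-\gamma)+\mu_2 .
\]

Split $\xi=\xi\chi_\delta+\xi(1-\chi_\delta)$. By Lemma \ref{interior} and
monotone convergence, $L_{k_l}(\xi)$ equals the right-hand side of
\eqref{trace} minus $\int\xi\,dn_l$, for $l=1,2$. Here $n_l\ge0$ is a measure
on $\{s>0\}$ which is locally finite up to $s=0$. Put $v^*=s_{k_1,k_2}(v)$ and
$U^*=\vp(v^*)$. Subtracting the two identities, we obtain
\[
-\iint\big(\vartheta\alpha(v^*)\pa_t\xi+(g(x,U^*)-K\nabla U^*)\cdot\nabla\xi\big)
\le\int_{s=0}R\,\xi\,dy+\int\xi\,d(\mu_2+\mu),
\]
where $R=\one_{m_1\le P\le m_2}(\sigma-\gamma)+g^s(x,U^*)$ and
$\mu=n_2+C\,dy\,ds$.

Apply Lemma \ref{chain}, \eqref{identity} and \eqref{limit} to $v^*$ at the
level $c$. Then take $\xi=w\chi_\delta$ and let $\delta\to0$, as in
\eqref{trace}. The $\mu$-term disappears and the terms with $g^s$ cancel. Since
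$(U^*-c)^+=(U-c)^+-(U-c_2)^+$ and $\{U(\cdot,0)>c\}=\{P>m\}$, what remains is
\[
d(c)-d(c_2)\le\one_{m<P\le m_2}(\sigma-\gamma)+\mu_2 .
\]
By the definition of $\mu_2$, this is \eqref{f1}.
\end{proof}

\begin{lemma}\label{equiv}
For a weak solution, consider the inequalities
\begin{equation}\label{T}
\sum_id_i(\psi_i(m),\sigma_i;w)\le
\int_{P>m}\Big(\sum_i\sigma_i-\gamma\Big)w\,dy\quad\text{for all }w .
\end{equation}
The following statements are equivalent.

(a) $v$ is an entropy solution.

(b) In every chart, \eqref{T} holds with $\sigma_i=0$ for a dense set of $m$.

(c) In every chart, \eqref{T} holds for all $m$ and $\sigma_i$, and also with
$\{P\ge m\}$ in place of $\{P>m\}$.
\end{lemma}

\begin{proof}
By lower semicontinuity, if \eqref{T} holds for fixed $\sigma_i$ along a
sequence strictly decreasing to $m$, then it holds at $m$. A strictly
increasing sequence gives the version with $\{P\ge m\}$. It is therefore always
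enough to consider a dense set of $m$.

Let $m=\vp_1(k)+\vp_2(k)$ and $c_i=\psi_i(m)$. On $s=0$ we have
\[
q_i^s(x,U_i,c_i)+\one_{P>m}\,g_i^s(x,c_i)=\one_{P>m}\,g_i^s(x,U_i).
\]
Hence (D.3) with $\xi=w\chi_\delta$ and \eqref{trace} give (b). Conversely,
(b), \eqref{trace} and Lemma \ref{interior} give (D.3) for $\xi$ supported in a
chart, and so for all $\xi$ vanishing near $S$. By (A.1), the standard cutoffs
at distance $r$ from $S$ have gradients which are bounded in $L^2$ and
supported in sets of vanishing measure. The fluxes belong to $L^2$, so (a)
follows.

It remains to derive (c) from (b). On an interval where all $\psi_i$ are
strictly increasing, \eqref{generic} gives \eqref{T} for all but countably many
$m$. Now let $[m_1,m_2]$ be a maximal interval of constancy of, say, $\psi_1$.
Its endpoints can be approached from outside by points $m$ with
$|\{U_1(\cdot,0)=\psi_1(m)\}|=0$. At these points \eqref{T} holds for the
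slopes $(\sigma_1,0)$, by \eqref{generic}. In the limit we get the hypotheses
of Lemma \ref{flat}, so \eqref{T} holds for these slopes on $(m_1,m_2)$. There
$\psi_2$ is strictly increasing, and \eqref{generic} lets us add the slope
$\sigma_2$ for all but countably many $m$. We have covered a dense set of $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (ii)]
We verify (b). Let $\varpi=\min_i\psi_i'$. Call $m$ good if
$\int_m^{m+\eta}\varpi>0$ for all $\eta>0$. Almost every point of
$\{\varpi>0\}$ is good.

For good $m$, let $B$ be the primitive of $\varpi\one_{(m,m+\eta)}$, normalized
to increase from $0$ to $1$. Then $B=\beta_i\circ\psi_i$ with Lipschitz
nondecreasing $\beta_i$. The function $\Theta$ which equals $\beta_i(U_i)$ on
side $i$ has the trace $B(P)$ from both sides. Thus Lemma \ref{chain} applies
across the interface, with $R=0$ and $\mu=0$. We use \eqref{identity} and
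\eqref{limit} on each side, noting that $\{U_i(\cdot,0)>\psi_i(m)\}=\{P>m\}$.
Then \eqref{trace} gives \eqref{T} at $m$ with $\sigma_i=0$.

By the overlap condition, every open interval on which no $\psi_i$ is constant
contains good points. So good points are dense outside the closure of the union
of the intervals of constancy. Next, let $[m_1,m_2]$ be a maximal interval of
constancy of one $\psi_i$. Neither $\psi_1$ nor $\psi_2$ is constant near an
endpoint, while $\varpi=0$ inside. Hence good points approach both endpoints
from outside, and Lemma \ref{flat} with $\sigma=0$ gives \eqref{T} on
$(m_1,m_2)$.
\end{proof}

\section{Uniqueness and existence in the general case}

We now compare two solutions $v$ and $\tilde v$. Fix
$0\le w_0\in C_c^\infty(0,T)$ with $\int w_0=1$. Constants may depend on $w_0$
and on the two solutions. Evaluating $v$ at $(t,x)$ and $\tilde v$ at
$(\tilde t,x)$, we define in each medium
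\begin{align*}
D(x)&=\iint(U-\tilde U)^+\,w_0(t)w_0(\tilde t)\,dt\,d\tilde t,\\
Q(x)&=\iint q(x,U,\tilde U)\,w_0(t)w_0(\tilde t)\,dt\,d\tilde t,\\
Z(x)&=-\vartheta\iint(\alpha(v)-\alpha(\tilde v))^+
(\pa_t+\pa_{\tilde t})\big(w_0(t)w_0(\tilde t)\big)\,dt\,d\tilde t .
\end{align*}
Let $\rho_r$ denote a standard mollifier of radius $r$. Let $D_r$ and $Q_r$ be
obtained by evaluating $\tilde U$ at $\tilde x$ instead of $x$ and integrating
against $\rho_r(x-\tilde x)\,d\tilde x$.

The first lemma is a variant of the doubling arguments of \cite{Kru,Car,CK}.

\begin{lemma}\label{doubling}
(i) If $v$ and $\tilde v$ are weak solutions, then for test functions $\xi(x)$
supported in one medium
\begin{equation}\label{kato}
\int\big(Z\xi+(K\nabla D-Q)\cdot\nabla\xi\big)\,dx\le0 .
\end{equation}

(ii) Suppose instead that $\tilde v$ solves the equation of that medium with
coefficients translated by a vector $z$, and that $\eps=r+|z|$ is small. There
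is $\Psi\ge0$ with $\|\Psi\|_{L^2}\le C$ such that
\[
\int(K\nabla D-Q_r)\cdot\nabla\xi\le C\int\Big[\frac\eps r\,\xi+
\Big(\frac{\eps^2}r\,\xi+\eps|\nabla\xi|+r|\nabla^2\xi|\Big)\Psi\Big]
\]
for smooth $\xi$, provided both equations hold within distance $2r$ of the
support of $\xi$.
\end{lemma}

\begin{proof}
A tilde on a coefficient refers to the second equation and to the point
$\tilde x$. Put $W=(U(t,x)-\tilde U(\tilde t,\tilde x))^+$ and
$\Xi=\xi(x)\rho_r(x-\tilde x)$. The test function is
$\Xi\,w_0(t)w_0(\tilde t)$, and we leave the time weights implicit. Let
$H_\eta$ increase smoothly from $0$ to $1$ on $[0,\eta]$.

Let $\mathcal Z$ be the countable set of values taken by $\vp$ on its intervals
of constancy. Where $\tilde U\notin\mathcal Z$, we use for $v$ that
\eqref{identity} is nonpositive, with $\beta=H_\eta(\cdot-\tilde U)$.
Elsewhere we use Lemma \ref{interior} with $k=\tilde v$. We treat $\tilde v$
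symmetrically and add. Both gradients vanish almost everywhere on the preimages
of $\mathcal Z$. The dissipation terms therefore add up to
\[
\int_{U,\tilde U\notin\mathcal Z}\Xi\,H_\eta'(U-\tilde U)
\big(K\nabla U\cdot\nabla U+\tilde K\nabla\tilde U\cdot\nabla\tilde U\big).
\]
Let $B=K+\tilde K-2\kappa I$ with $\kappa=C_1\eps^2$. For vectors $X,Y$,
\begin{multline*}
KX\cdot X+\tilde KY\cdot Y-BX\cdot Y
=\tfrac12(K+\tilde K-\kappa I)(X-Y)\cdot(X-Y)\\
+\tfrac12(K-\tilde K)(X-Y)\cdot(X+Y)+\tfrac\kappa2|X+Y|^2 .
\end{multline*}
Since $|K-\tilde K|\le C\eps$, this is nonnegative for large $C_1$ and small
$\eps$. The dissipation is thus at least
$\int\Xi H_\eta'\,B\nabla U\cdot\nabla\tilde U$. After an integration by parts
in $\tilde x$, this tends to $\int\nabla_xW\cdot\Div_{\tilde x}(B\Xi)$ as
$\eta\to0$.

So the diffusive terms are bounded below by
\[
\mathcal I=\int K\nabla_xW\cdot\nabla_x\Xi
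+\tilde K\nabla_{\tilde x}W\cdot\nabla_{\tilde x}\Xi
+\nabla_xW\cdot\Div_{\tilde x}(B\Xi).
\]
We have $\nabla_{\tilde x}\Xi=\rho_r\nabla\xi-\nabla_x\Xi$, and two
integrations by parts give
$\int\tilde K\nabla_{\tilde x}W\cdot\nabla_x\Xi
=\int\nabla_xW\cdot\Div_{\tilde x}(\tilde K\Xi)$. Hence
\[
\mathcal I=\int\rho_r\big(K\nabla_xW+\tilde K\nabla_{\tilde x}W\big)\cdot\nabla\xi
+2\kappa\int\xi\,\nabla_xW\cdot\nabla\rho_r .
\]
This differs from $\int K\nabla D_r\cdot\nabla\xi$ by at most
$C\int(\eps|\nabla\xi|+\eps^2\xi/r)\Psi$, where
\[
\Psi=\int_0^T\Big(|\nabla U|+\rho_r*|\nabla\tilde U|
+\int_0^1\rho_{\lambda r}*|\nabla\tilde U|\,d\lambda\Big)dt .
\]
The convective and source terms equal $-\int Q_r\cdot\nabla\xi$ plus
\begin{equation}\label{comm}
-\int\xi\Big[(q-\tilde q)(U,\tilde U)\cdot\nabla\rho_r
+\rho_r\one_{v>\tilde v}\big(\Div_{\tilde x}\tilde g(\tilde x,U)
-\Div_xg(x,\tilde U)\big)\Big].
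\end{equation}
This expression and the time terms are bounded by $C(\eps/r)\int\xi$. Since
$|D_r-D|\le Cr\Psi$, one more integration by parts proves (ii).

For (i), let $z=0$ and $r\to0$. Up to an error with vanishing integral, the
bracket in \eqref{comm} is
\[
\sum_{j,l}\pa_{x_j}q^l(x,U,\tilde U)
\big((x-\tilde x)_j\,\pa_l\rho_r+\delta_{jl}\rho_r\big).
\]
These kernels have mean zero and bounded $L^1$ norms, and $\nabla_xq$ is
continuous. So \eqref{comm} tends to $0$, and the remaining terms give
\eqref{kato}.
\end{proof}

We return to a chart at the interface. From now on $\mathcal E$ denotes the sum
of the errors for both solutions and both sides. The following estimate is the
central step.

\begin{lemma}\label{rearrange}
Let $v$ and $\tilde v$ be entropy solutions. Let $\int w\,dy=1$, and let $w$ be
supported in $\{|x'-z|\le h\}$. Put
\begin{align*}
Y_i(s)&=\iint\big(U_i(y,s)-\tilde U_i(\tilde y,s)\big)^+
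w(y)w(\tilde y)\,dy\,d\tilde y,\\
\bar q_i&=\iint q_i^s\big(z,0,U_i(y,0),\tilde U_i(\tilde y,0)\big)
w(y)w(\tilde y)\,dy\,d\tilde y .
\end{align*}
Then
\[
\sum_i\Big(\bar q_i-\frac{Y_i(\delta)-Y_i(0)}\delta\Big)
\le C\big(h+\mathcal E(\delta,w)\big).
\]
\end{lemma}

\begin{proof}
For $0<\theta<1$, let $P^\theta$ and $U_i^\theta$ be the nondecreasing
rearrangements of $P$ and $U_i(\cdot,\delta)$ with respect to the probability
measure $w\,dy$. The rearrangement of $U_i(\cdot,0)$ is $\psi_i(P^\theta)$ on
both sides. Define
\[
\sigma_i^\theta=\frac{U_i^\theta-\psi_i(P^\theta)}\delta,\qquad
J^\theta=\gamma(z,P^\theta)-\sum_i\sigma_i^\theta .
\]
Then $|\sigma_i^\theta|\delta\le C$, and equimeasurability gives
\[
N_i\big(\delta;\psi_i(P^\theta),\sigma_i^\theta;w\big)
=(1-\theta)\sigma_i^\theta-\int_\theta^1\sigma_i^{\theta'}d\theta' .
\]
Use Lemma \ref{equiv} (c) with $m=P^\theta$ and $\sigma_i=\sigma_i^\theta$.
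Since $\int_{P>m}w\le1-\theta\le\int_{P\ge m}w$, a convex combination of the
two versions of \eqref{T} yields
\[
\sum_id_i\big(\psi_i(P^\theta),\sigma_i^\theta;w\big)\le
(1-\theta)\sum_i\sigma_i^\theta-\int_\theta^1\gamma(z,P^{\theta'})\,d\theta'+Ch .
\]
Together with \eqref{Nd}, this gives
\begin{equation}\label{top}
\int_\theta^1J^{\theta'}d\theta'\le C(h+\mathcal E),\qquad0\le\theta\le1 .
\end{equation}
Next, test (D.1) with $w\chi_\delta$ and estimate the terms as in Lemma
\ref{monotone}, with $\Theta\equiv1$ and $\sigma=0$. The result is
$|\int_0^1J^\theta d\theta|\le C(h+\mathcal E)$. Applying both facts to
$\tilde v$, we get
\begin{equation}\label{bottom}
-\int_0^{\theta}\tilde J^{\theta'}d\theta'\le C(h+\mathcal E),
\qquad0\le\theta\le1 .
\end{equation}

Let $A=\{(\theta,\tilde\theta):P^\theta>\tilde P^{\tilde\theta}\}$. For each
$i$,
\[
Y_i(0)=\iint_A\big(\psi_i(P^\theta)-\psi_i(\tilde P^{\tilde\theta})\big),\qquad
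Y_i(\delta)\ge\iint_A\big(U_i^\theta-\tilde U_i^{\tilde\theta}\big).
\]
Moreover,
$\sum_i\bar q_i=\iint_A(\gamma(z,P^\theta)-\gamma(z,\tilde P^{\tilde\theta}))$.
The quantity to be estimated is therefore at most
$\iint_A(J^\theta-\tilde J^{\tilde\theta})$. For fixed $\tilde\theta$, the
section of $A$ is an interval ending at $1$. For fixed $\theta$, it is an
interval starting at $0$. Now \eqref{top} and \eqref{bottom} finish the proof.
\end{proof}

To carry this estimate away from the interface, we take
\[
\delta=h^{8/5},\qquad \ell=h^{1/4}.
\]
Let $\hat\chi_\delta$ be the average of $\chi_{\lambda\delta}$ with respect to a
fixed smooth probability density in $\lambda$, compactly supported in
$(1/2,1)$. Fix a smooth test function $\xi_0(x')$. For tangential vectors
$|z_1|,|z_2|\le h$, let $D^{z_1,z_2}$ be the function $D$ formed from
$v(t,\cdot+z_1)$ and $\tilde v(\tilde t,\cdot+z_2)$ on one side, and put
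\[
\mathcal N(\delta;z_1,z_2)=\iint\pa_sD^{z_1,z_2}\,\xi_0\,\hat\chi_\delta'\,dx'\,ds .
\]

\begin{lemma}\label{middle}
As $h\to0$, uniformly in $z_1$ and $z_2$,
\[
\mathcal N(\ell;0,0)\le\mathcal N(\delta;z_1,z_2)+o(1).
\]
\end{lemma}

\begin{proof}
The quantity $\mathcal N(\ell;\cdot,\cdot)$ is an average of difference
quotients with steps at least $\ell/2$. By \eqref{slice},
\[
|\mathcal N(\ell;0,0)-\mathcal N(\ell;z_1,z_2)|\le Ch^{1/2}/\ell=Ch^{1/4}.
\]
Write $D=D^{z_1,z_2}$, $K=K(\cdot+z_1)$ and
$\zeta=\hat\chi_\ell-\hat\chi_\delta\ge0$. By \eqref{normal},
\[
\mathcal N(\ell;z_1,z_2)-\mathcal N(\delta;z_1,z_2)
=\int K\nabla D\cdot\nabla(\xi_0\zeta)+O(\ell^{1/2}).
\]

Choose $0\le\phi\in C_c^\infty(-1,1)$ with $\sum_{j}\phi(\cdot-j)=1$, and set
\[
\zeta_j(s)=\zeta(s)\,\phi\Big(\frac{40\log s}{\log h}-j\Big),\quad10\le j\le160,
\qquad\zeta_*=\zeta-\sum_j\zeta_j .
\]
Each of these functions has variation at most $C$. Its derivative of order
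$n=0,1,2$ is bounded by $Cs^{1-n}/(s+\delta)$. Since $\zeta_*$ vanishes for
$s\ge h^4$, it contributes at most $Ch^2/\delta=Ch^{2/5}$.

To $\xi=\xi_0\zeta_j$ we apply Lemma \ref{doubling} (ii) with
$r=h^{9/10+(j+1)/40}$. Then $\eps\le3h$, and $h^{19/20}s\le r\le h^{9/10}s$ on
the support of $\zeta_j$. The right-hand side in that lemma is at most
\[
C\int\frac{h^{1/20}+h^{9/10}\Psi}{s+\delta}\,dx
\le Ch^{1/20}|\log h|+Ch^{9/10}\delta^{-1/2}=o(1).
\]
By \eqref{slice}, $Q_r(\cdot,s)$ tends in $L^1_{loc}$ to the trace $Q(\cdot,0)$
of the unshifted flux, uniformly for $s$ in the support of $\zeta_j$. Since
$\int\zeta_j'=0$ and $\int|\zeta_j'|\le C$, we get
$\int Q_r\cdot\nabla\xi=o(1)$. The number of pieces does not depend on $h$, so
the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (i)]
Apply Lemma \ref{rearrange} with $w=w_z(y)=w_0(t)\rho_h(x'-z)$, multiply by
$\xi_0(z)$ and integrate in $z$. In the last term of $\mathcal E$ we subtract
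$(U(t,z,s)-c)^+$ from $(U-c)^+$ and integrate by parts in $x'$. Uniformly in
$c$, this gives
\[
\Big|\int K\nabla'(U-c)^+\cdot\nabla'w_z\,dy\Big|\le
\frac C{h^{d+1}}\int_{|x'-z|\le h}|U(t,x',s)-U(t,z,s)|\,dy .
\]
By \eqref{slice} and the concavity of $\omega$,
\[
\int\xi_0(z)\,\mathcal E(\delta,w_z)\,dz
\le C\big(\delta h^{-1}+\omega(\delta^{1/2})+\delta h^{-3/2}\big)=o(1).
\]
The same holds with $\lambda\delta$ in place of $\delta$, for $1/2<\lambda<1$.
Also, $\int\xi_0\bar q_i\,dz$ tends to
$Q_i^0=\int\xi_0\,Q_i(x',0)\cdot e\,dx'$. Averaging in $\lambda$, we obtain
\[
\sum_i\Big(Q_i^0+\iint\mathcal N_i(\delta;z_1,z_2)
\rho_h(z_1)\rho_h(z_2)\,dz_1\,dz_2\Big)\le o(1).
\]
By Lemma \ref{middle},
\begin{equation}\label{sign}
\limsup_{\ell\to0}\sum_i\big(Q_i^0+\mathcal N_i(\ell;0,0)\big)\le0 .
\end{equation}

Let $\mathcal K(\xi)$ be the left-hand side of \eqref{kato}, summed over the
media. Suppose that $\xi$ is supported in the chart and has the trace $\xi_0$.
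Lemma \ref{doubling} (i) gives $\mathcal K(\xi(1-\hat\chi_\ell))\le0$, while
\eqref{normal} gives
\[
\mathcal K(\xi\hat\chi_\ell)=\sum_i\big(Q_i^0+\mathcal N_i(\ell;0,0)\big)+o(1).
\]
So $\mathcal K(\xi)\le0$ by \eqref{sign}. A partition of unity and the cutoffs
near $S$ used in Lemma \ref{equiv} extend this to $\xi\equiv1$. Hence
$\int_\Omega Z\,dx\le0$.

Now take $w_0=\rho_\tau(\cdot-t_0)$. The last inequality says that
\[
t_0\mapsto\sum_i\iint\!\!\int_{\Omega_i}\vartheta_i
\big(\alpha_i(v(t))-\alpha_i(\tilde v(\tilde t))\big)^+
\rho_\tau(t-t_0)\rho_\tau(\tilde t-t_0)\,dx\,dt\,d\tilde t
\]
is nonincreasing on $(\tau,T-\tau)$. Letting $\tau\to0$, we see that the
left-hand side of \eqref{contraction} is nonincreasing outside a null set of
times. Lemma \ref{interior} identifies its limit at $t=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (iii)]
Approximate $\alpha_i$ and $\vp_i$ uniformly on $[0,1]$ by smooth
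$\alpha_i^n,\vp_i^n$ with positive derivatives. The resulting problem is
uniformly parabolic, and the usual implicit time discretization (as in
\cite{AL}) gives a weak solution $v^n\in L^2(0,T;H^1(\Omega))$. Since $0$ and
$1$ are solutions, $0\le v^n\le1$. By part (ii), $v^n$ is an entropy solution.

Apply Lemma \ref{chain} on $\Omega$ with $\Theta=\sum_j\vp_j^n(v^n)$,
normalized to take values in $[0,1]$. The convective term is bounded after the
integration by parts that led to \eqref{identity}. Hence $U_i^n=\vp_i^n(v^n)$
is bounded in $L^2(0,T;H^1(\Omega_i))$. For
$0\le\xi\in C_c^\infty(\Omega_i)$, the equation then gives
\[
\iint\xi\,\big(\alpha_i^n(v^n(t+\tau))-\alpha_i^n(v^n(t))\big)
\big(U_i^n(t+\tau)-U_i^n(t)\big)\le C_\xi\,\tau .
\]
By assumption, $\vp_i$ is a continuous function of $\alpha_i$. So a subsequence
of $U_i^n$ converges strongly in $L^2$ to some $U_i$. By interpolation, the
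traces converge strongly too, which preserves (D.2).

Let $u_i$ be a weak-$*$ limit of $\alpha_i^n(v^n)$. Then
$(u_i-\alpha_i(k))(U_i-\vp_i(k))\ge0$ for all $k$. Therefore
$(u_i,U_i)=(\alpha_i(v),\vp_i(v))$ for a measurable $v$, and $v$ is a weak
solution by (A.3).

Finally, work in a chart and choose $k$ such that $m=\vp_1(k)+\vp_2(k)$
satisfies $|\{P=m\}|=0$. In (D.3) for $v^n$, the fluxes and the interface terms
converge to those of $v$. The coefficients of $\pa_t\xi$ and $\xi$ have bounded
weak-$*$ limits, which contribute nothing when $\xi=w\chi_\delta$ and
$\delta\to0$. We obtain \eqref{T} with $\sigma_i=0$ for all but countably many
$m$. By Lemma \ref{equiv}, $v$ is an entropy solution.
\end{proof}

We finish with the two-phase model. Let the capillary pressures
$\pi_i:[0,1]\to[-\infty,+\infty]$ be continuous and strictly increasing. Let
the mobilities $\lambda_i$ be continuous and positive on $(0,1)$, with
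$\Phi_i(u)=\int_0^u\lambda_i\,d\pi_i$ finite on $[0,1]$. The saturation
$u\in[0,1]$ satisfies
\begin{equation}\label{tp}
\vartheta_i\pa_tu+\Div\big(\hat f_i(x,u)-K_i\nabla\Phi_i(u)\big)=0
\quad\text{in }\Omega_i,\qquad
\tilde\pi_i(u_i)\cap\tilde\pi_j(u_j)\ne\emptyset ,
\end{equation}
with the flux conditions of \eqref{problem}. Here
$\hat f_i\in C^1(\overline\Omega_i\times[0,1])$, and $u_i,u_j$ are the traces on
an interface. The graph $\tilde\pi_i$ equals $\pi_i$ on $(0,1)$, while
$\tilde\pi_i(0)=[-\infty,\pi_i(0)]$ and $\tilde\pi_i(1)=[\pi_i(1),+\infty]$. We
assume that $u\equiv0$ and $u\equiv1$ are solutions. The model of \cite{CGP}
has $\hat f_i=0$ and $K_i=I$.

\begin{corollary}\label{twophase}
Let $\Omega_i$, $\vartheta_i$ and $K_i$ be as in (A.1) and (A.2). In every
dimension, and for every measurable $u_0$ with values in $[0,1]$, problem
\eqref{tp} has exactly one entropy solution. The solution map preserves order
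and is a contraction in $L^1(\vartheta\,dx)$. If the open intervals
$(\pi_i(0),\pi_i(1))$ of any two adjacent rocks intersect, this solution is the
only weak solution.
\end{corollary}

\begin{proof}
Extend $\pi_i^{-1}$ by $0$ and $1$ to all pressures $\pi\in[-\infty,+\infty]$.
Let $v$ be $\arctan\pi+\sum_j\pi_j^{-1}(\pi)$, rescaled affinely to $[0,1]$,
and put $\alpha_i(v)=\pi_i^{-1}(\pi)$. The $\alpha_i$ are Lipschitz, and
\eqref{tp} becomes \eqref{problem} with $\vp_i=\Phi_i\circ\alpha_i$ and
$f_i=\hat f_i(x,\alpha_i(v))$. Since $\Phi_i$ is strictly increasing, (A.3) and
the hypotheses of Theorem \ref{main} (iii) hold. In the pressure variable,
$d\vp_i$ is equivalent to the Lebesgue measure on $(\pi_i(0),\pi_i(1))$. An
open interval which meets two intersecting open intervals meets their
intersection, so the overlap condition holds in the last case.
\end{proof}

\begin{remark}
For the Richards equation and the Stefan problem, $\vp_i$ is the primitive of a
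conductivity with respect to the pressure or the temperature. If the
conductivities are positive, the measures $d\vp_i$ are mutually equivalent and
the overlap condition holds. Under (A.1)--(A.3), Theorem \ref{main} then gives
uniqueness of the water content, or of the enthalpy, among all bounded weak
solutions.
\end{remark}

\end{document}
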